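\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Leaves}{\mathsf{Leaves}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\bf \textsc{The dimension of aggregation trees: a short proof}\\
(La dimension des arbres d'agrégation : une preuve courte)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Glue segments of prescribed lengths one after another, each at a uniform point of what has already been built. Curien and Haas showed that if the $n$th length is roughly $n^{-\alpha}$ with $\alpha\in(0,1]$, the outcome is a compact real tree of Hausdorff dimension $1/\alpha$. We give a short self-contained proof of this theorem under its original hypotheses. It rests on two first-moment recursions, and needs neither chaining nor the limiting mass measure of the tree. We also shorten the proof of their result for $\alpha>1$ and remove its regularity assumption: for every summable sequence of lengths, the dimension of the set of leaves is the exponent of convergence of the sequence.

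\begin{center}\textbf{Résumé}\end{center}

Curien et Haas ont montré qu'en collant successivement, en des points uniformes, des segments de longueurs proches de $n^{-\alpha}$ avec $\alpha\in(0,1]$, on obtient un arbre réel compact de dimension $1/\alpha$. Nous en donnons une preuve courte, fondée sur deux récurrences portant sur des espérances. Pour toute suite sommable de longueurs, nous identifions aussi la dimension des feuilles à l'exposant de convergence de la suite.

\section*{Introduction}

Fix positive numbers $a_1,a_2,\ldots$ and put
\[
A_n=a_1+\cdots+a_n,\qquad n\geq 1.
\]
Let $\T_1$ be a segment of length $a_1$. Given $\T_{n-1}$, choose a point of it according to its normalized length measure, attach there one end of a new segment (a \emph{branch}) of length $a_n$, and call the result $\T_n$. The \emph{aggregation tree} $\T$ is the completion of $\bigcup_n\T_n$. Our purpose is to give a simpler proof of the main theorem of Curien and Haas \cite[Theorem 1]{CH}.

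\begin{theorem}[Case $\alpha\leq1$]\label{thm:main}
Let $\alpha\in(0,1]$, and assume that
\[
a_i\leq i^{-\alpha+o(1)}\qquad\text{and}\qquad A_i=i^{1-\alpha+o(1)}\qquad\text{as }i\to\infty.
\]
With probability one, $\T$ is a compact real tree and $\dimH\T=1/\alpha$.
\end{theorem}

No monotonicity is required of $(a_i)$. The basic example is Aldous' construction of the Brownian tree \cite{Ald}, where the $a_i$ are the gaps of a Poisson process of intensity $t\,\dd t$ and $\alpha=1/2$.

\medskip

If the total length is finite, the interesting set is $\Leaves(\T)$, made of the points whose removal does not disconnect $\T$. The last assertion below is \cite[Theorem 2]{CH}. The general formula comes from the same short proof.

\begin{theorem}[Case $\alpha>1$]\label{thm:finite}
Assume that $\sum_i a_i<\infty$. With probability one, $\T$ is compact and
\[
\dimH\Leaves(\T)=\inf\Big\{s>0:\ \sum_{i\geq1}a_i^s<\infty\Big\}.
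\]
This number equals $1/\alpha$ when $a_i\leq i^{-\alpha+o(1)}$ and $a_i+\cdots+a_{2i}=i^{1-\alpha+o(1)}$ for some $\alpha>1$.
\end{theorem}

\noindent\textsc{Earlier work.} In \cite{CH}, the upper bound of Theorem \ref{thm:main} comes from estimates on the longest unbranched segment of $\T_n$, exponential moments for the subtrees, and a sampling argument at dyadic times. For the lower bound, the normalized length measures $\mu_n$ of the trees $\T_n$ are shown to converge, using tightness and urn martingales, and the law of the distance between two samples of the limit is computed. Sénizergues \cite{Sen19} extended both theorems to gluings of general metric spaces, and Blanc-Renaudie \cite{BR} treated inhomogeneous continuum random trees by chaining and concentration for urns. Both also work with a limiting measure. For decreasing lengths, Amini, Devroye, Griffiths and Olver \cite{ADGO} determined exactly when $\T$ is bounded.

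\medskip

Here is how the present proof goes, and where its ingredients come from. A first recursion shows that the path from the root to the $n$th branch uses $O(\log n)$ branches. The indices met along any path therefore grow exponentially, and summing a geometric series gives both compactness and the upper bound on the dimension. Logarithmic bounds of this kind are known for weighted recursive trees \cite{Sen21}, and Sénizergues used them to prove compactness of glued spaces \cite[Section 2.5]{Sen22}.

A second recursion bounds the expected measure of the pairs of points of $\T_n$ at distance at most $r$. Splitting the pairs according to the last branch, and the indices near $r^{-1/\alpha}$, is the idea of \cite{CH}. We keep from it only a one-line inequality. Since $\T$ is compact, a cover of $\T$ can be tested directly against $\mu_n$, so we never have to know whether $\mu_n$ converges. This step is a variant of Frostman's energy method, proved in the Appendix.

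For Theorem \ref{thm:finite} we use, like \cite{CH}, a Cantor set built from successive blocks of branches. We give the $i$th branch a weight proportional to $a_i^s$, so that the expected $s$-energy hardly increases from one block to the next. This replaces the selection of good branches and all the uniform estimates on balls. The formula and the method have counterparts for random covering sets, see \cite{FW,Dur} and \cite{JJKLS} respectively.

No result of these papers is used below. The further results of \cite{CH}, on the convergence of $\mu_n$ and on possibly non-compact trees, are not reproved here.

\begin{center}\hrulefill\ \textit{The sequence $(a_i)$ is bounded throughout, as it is in both theorems.}\ \hrulefill\end{center}

\section{Tracking the ancestors of a point}

This section sets up coordinates on $\T$ and shows that the branches lying below a point have very sparse indices.

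\subsection{Notation}

\noindent\textbf{The tree inside $\ell^1$.} Following \cite{Ald,CH}, we work in $\ell^1$, with its canonical basis $(e_i)$ and its distance $\delta$. Set $\T_0=\{0\}$, $X_1=0$ and, for $n\geq1$,
\[
\br_n=\{X_n+te_n:\ 0<t\leq a_n\},\qquad \T_n=\T_{n-1}\cup\br_n.
\]
Let $\lambda$ be the length measure on $\T^*=\bigcup_n\T_n$, and let $\mu_n$ be its restriction to $\T_n$ divided by $A_n$. Given $\F_n=\sigma(X_1,\ldots,X_n)$, the point $X_{n+1}$ has law $\mu_n$. The branches $\br_n$ are disjoint, each $\T_n$ is compact, and $\delta$ is the tree distance because
\begin{equation}\label{eq:dist}
\delta(X_n+te_n,y)=t+\delta(X_n,y)\qquad\text{for }t\geq0,\ y\in\T_{n-1}.
\end{equation}
We take for $\T$ the closure of $\T^*$. It is a real tree, since the completion of a real tree is a real tree \cite{Imr}.

\medskip

\noindent\textbf{Projections.} Write $[x]_n=(x_1,\ldots,x_n,0,0,\ldots)$. By construction this map sends $\T^*$ into $\T_n$, so by continuity it sends $\T$ into $\T_n$. Hence, for $x\in\T$,
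\begin{equation}\label{eq:proj}
x_i\neq0\quad\Longrightarrow\quad [x]_i\in\br_i,\qquad [x]_{i-1}=X_i,\qquad 0<x_i\leq a_i.
\end{equation}
The branches $\br_i$ with $x_i\neq0$ are the \emph{ancestors} of $x$. A point of $\T\setminus\T^*$ has infinitely many of them, for otherwise it would equal $[x]_n$ for some $n$.

\medskip

\noindent\textbf{Leaves.} If $x\in\T\setminus\T^*$, then $\T\setminus\{x\}$ has the dense connected subset $\T^*$, so $x$ is a leaf. A point of $\T^*$ other than the root and the tips of the branches is interior to an arc, so it is not a leaf. As $\T^*$ is a countable union of segments, we get
\begin{equation}\label{eq:leaves}
\dimH\Leaves(\T)=\dimH(\T\setminus\T^*),\qquad \dimH\T=1\vee\dimH(\T\setminus\T^*).
\end{equation}

\subsection{Sparseness of the ancestors}

\begin{lemma}\label{lem:sparse}
Almost surely, for every $\eta>0$,
\[
\sup_{x\in\T}\ \sum_{i:\,x_i\neq0}i^{-\eta}<\infty.
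\]
\end{lemma}

\begin{proof}
Let $g(x)$ be the number of non-zero coordinates of $x$, and $W_n=\int_{\T_n}2^{g}\,\dd\lambda$. On $\br_n$ we have $g=g(X_n)+1$. Moreover $\E[2^{g(X_n)}]=\E[W_{n-1}]/A_{n-1}$ for $n\geq2$. Therefore
\[
\E[W_n]=\Big(1+\frac{2a_n}{A_{n-1}}\Big)\E[W_{n-1}]\leq\frac{A_n^2}{A_{n-1}^2}\,\E[W_{n-1}].
\]
Since $W_1=2a_1$, this gives $\E[W_n]\leq2A_n^2/a_1$, and then $\E[2^{g(X_n)}]\leq 2A_{n-1}/a_1=O(n)$. Thus $R=\sum_n n^{-3}2^{g(X_n)}$ has finite mean, and is finite almost surely.

Let $x\in\T$ have its non-zero coordinates at $i_0<i_1<\cdots$. By \eqref{eq:proj}, $g(X_{i_k})=k$, so that $2^k\leq R\,i_k^3$. Hence $\sum_k i_k^{-\eta}\leq\sum_{k\geq0}(R\,2^{-k})^{\eta/3}$, a finite bound which does not depend on $x$.
\end{proof}

\section{Infinite length case}

Theorem \ref{thm:main} follows from the two propositions of this section and \eqref{eq:leaves}. When $\alpha=1$ only the first is needed.

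\subsection{Compactness and upper bound}

\begin{proposition}\label{prop:upper}
If $a_i\leq i^{-\alpha+o(1)}$ for some $\alpha>0$, then almost surely $\T$ is compact and $\dimH(\T\setminus\T^*)\leq1/\alpha$.
\end{proposition}

\begin{proof}
Fix $\beta\in(0,\alpha)$, and choose $\eta>0$ and $C$ such that $a_i\leq Ci^{-\beta-\eta}$ for all $i$. By \eqref{eq:proj} and Lemma \ref{lem:sparse}, there is almost surely a finite $L$ such that, for all $x\in\T$ and $n\geq1$,
\begin{equation}\label{eq:tail}
\delta(x,[x]_{n-1})=\sum_{i\geq n}x_i\leq Cn^{-\beta}\sum_{i:\,x_i\neq0}i^{-\eta}\leq Ln^{-\beta}.
\end{equation}
So $\T$ lies within distance $Ln^{-\beta}$ of the compact set $\T_{n-1}$. It is totally bounded and complete, hence compact.

If $x_i\neq0$, then \eqref{eq:proj} and \eqref{eq:tail} show that $x$ belongs to the closed ball of center $X_i$ and radius $Li^{-\beta}$. For every $n$, these balls with $i\geq n$ therefore cover $\T\setminus\T^*$. Since $\sum_{i\geq n}i^{-\beta s}\to0$ when $s>1/\beta$, we get $\dimH(\T\setminus\T^*)\leq1/\beta$. Let $\beta\uparrow\alpha$ along a sequence.
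\end{proof}

\subsection{Lower bound via $\mu_n$}

\begin{proposition}\label{prop:lower}
If $\T$ is almost surely compact and $A_i\geq i^{1-\alpha+o(1)}$ for some $\alpha\in(0,1)$, then $\dimH\T\geq1/\alpha$ almost surely.
\end{proposition}

The proof uses the following estimate on close pairs, valid for any sequence of lengths. Put
\[
p_n(r)=\E\Big[\mu_n\otimes\mu_n\big\{(x,y):\ \delta(x,y)\leq r\big\}\Big].
\]

\begin{lemma}\label{lem:pairs}
For all $r>0$ and $n\geq N\geq1$,
\[
p_n(r)\leq\frac{2r}{A_N}\bigg(1+\exp\Big(2r\sum_{i<N}\frac1{A_i}\Big)\bigg).
\]
\end{lemma}

\begin{proof}
Let $V_n=A_n^2\,p_n(r)$, the expected $\lambda\otimes\lambda$-measure of the pairs of points of $\T_n$ at distance at most $r$. The pairs inside $\br_n$ contribute at most $2ra_n$. In particular $V_1\leq2ra_1$. For $n\geq2$, the pairs inside $\T_{n-1}$ contribute $V_{n-1}$. By \eqref{eq:dist}, a pair formed by $X_n+te_n\in\br_n$ and $y\in\T_{n-1}$ counts only if $t\leq a_n\wedge r$ and $\delta(X_n,y)\leq r$. Because $X_n$ is uniform on $\T_{n-1}$, the set of such $y$ has expected length $V_{n-1}/A_{n-1}$. Altogether,
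\begin{equation}\label{eq:rec}
V_n\leq\Big(1+\frac{2(a_n\wedge r)}{A_{n-1}}\Big)V_{n-1}+2ra_n.
\end{equation}
Up to time $N$ we bound $a_n\wedge r$ by $r$. The factor in \eqref{eq:rec} is then at most $e^{2r/A_{n-1}}$, and induction gives
\[
V_N\leq2rA_N\exp\Big(2r\sum_{i<N}\frac1{A_i}\Big).
\]
After time $N$ we bound $a_n\wedge r$ by $a_n$. The factor is then at most $A_n^2/A_{n-1}^2$, so
\[
\frac{V_n}{A_n^2}-\frac{V_{n-1}}{A_{n-1}^2}\leq\frac{2ra_n}{A_n^2}\leq\frac{2r}{A_{n-1}}-\frac{2r}{A_n}.
\]
Summing, $p_n(r)\leq V_N/A_N^2+2r/A_N$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\beta\in(\alpha,1)$ and $c>0$ such that $A_i\geq ci^{1-\beta}$ for all $i$. For $r\geq n^{-\beta}$, the integer $N=\lceil r^{-1/\beta}\rceil$ is at most $n$, and
\[
r\sum_{i<N}\frac1{A_i}\leq\frac{r(N-1)^\beta}{c\beta}\leq\frac1{c\beta},
\qquad
\frac r{A_N}\leq\frac{r^{1/\beta}}c.
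\]
Lemma \ref{lem:pairs} thus gives $p_n(r)\leq Cr^{1/\beta}$ for all $r\geq n^{-\beta}$, with $C$ independent of $n$ and $r$. For $0<s<1/\beta$, it follows that
\[
\E\iint\frac{\mu_n(\dd x)\,\mu_n(\dd y)}{(\delta(x,y)\vee n^{-\beta})^s}
=\int_{n^{-\beta}}^\infty \frac{s\,p_n(r)}{r^{s+1}}\,\dd r
\leq\int_0^\infty\frac{s\,(1\wedge Cr^{1/\beta})}{r^{s+1}}\,\dd r<\infty.
\]
By Fatou's lemma, the double integral has a finite lower limit almost surely. The energy criterion (Lemma \ref{lem:energy}), with $K_n=\T$ and $\eps_n=n^{-\beta}$, yields $\dimH\T\geq s$. Let $s\uparrow1/\beta$ and $\beta\downarrow\alpha$ along sequences.
\end{proof}

Theorem \ref{thm:main} is proved.

\section{Finite length case}

We turn to Theorem \ref{thm:finite}. This section does not use Lemma \ref{lem:sparse} or the previous section, except in the closing remark.

\subsection{A deterministic upper bound}

The next statement and its argument are taken from \cite[Section 3.1]{CH}. We include the proof for completeness.

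\begin{proposition}\label{prop:det}
If $\sum_i a_i^s<\infty$ for some $s\in(0,1]$, then $\T$ is compact and $\dimH(\T\setminus\T^*)\leq s$.
\end{proposition}

\begin{proof}
Compactness follows as before from $\delta(x,[x]_n)\leq\sum_{i>n}a_i\to0$. Fix $n$. For $i>n$, let $E_i$ be the set of points of $\T$ whose first non-zero coordinate after the $n$th has index $i$. These sets partition $\T\setminus\T_n$, and each branch $\br_j$ with $j>n$ lies in exactly one of them. By \eqref{eq:proj}, two points of $E_i$ can differ only in the coordinates $j$ such that $\br_j\subset E_i$, and there by at most $a_j$. Since $s\leq1$,
\[
\sum_{i>n}(\diam E_i)^s\leq\sum_{i>n}\Big(\sum_{j:\,\br_j\subset E_i}a_j\Big)^s\leq\sum_{j>n}a_j^s,
\]
and the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Lower bound for the leaves}

\begin{proposition}\label{prop:leaves}
Let $s\in(0,1)$. If $\T$ is almost surely compact and $\sum_{i\geq2}a_i^s/A_{i-1}=\infty$, then $\dimH(\T\setminus\T^*)\geq s$ almost surely.
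\end{proposition}

\begin{proof}
By scaling we may assume that $a_i\leq1$ for all $i$. Fix $\eta\in(0,1/2)$ and let $\theta_k=\eta^24^{-k}$.

\medskip

\noindent\textsc{The measures.} Given integers $1=n_0<n_1<\cdots$, set $G_k=\{n_{k-1}+1,\ldots,n_k\}$ and $\sigma_k=\sum_{i\in G_k}a_i^s/A_{i-1}$ for $k\geq1$. Define measures $\nu_k=f_k\lambda$ by
\[
f_0=\frac{\mathbf 1_{\br_1}}{a_1},\qquad
f_k=\sum_{i\in G_k}Z_i\,\frac{\mathbf 1_{\br_i}}{a_i},\qquad\text{where}\quad Z_i=\frac{a_i^s}{\sigma_k}\,f_{k-1}(X_i)\quad\text{for }i\in G_k.
\]
Thus $\nu_k$ is $\F_{n_k}$-measurable and carried by $\T_{n_k}$. By induction, $f_{k-1}$ is bounded by a deterministic constant depending only on $n_0,\ldots,n_{k-1}$. The series in the statement diverges, so we can choose the $n_k$ one after another, deterministically, so that $f_{k-1}\leq\theta_k\sigma_k$. Then $Z_i\leq\theta_ka_i^s$ for $i\in G_k$.

The weights $w_i=a_i^s/(\sigma_kA_{i-1})$, $i\in G_k$, add up to $1$. Since $X_i$ is uniform on $\T_{i-1}\supset\T_{n_{k-1}}$,
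\begin{equation}\label{eq:key}
\E\big[Z_i\,\varphi(X_i)\mid\F_{i-1}\big]=w_i\int\varphi\,\dd\nu_{k-1}
\end{equation}
for $i\in G_k$ and every $\F_{i-1}$-measurable function $\varphi\geq0$.

\medskip

\noindent\textsc{Mass.} Let $m_k$ be the total mass of $\nu_k$, so that $m_0=1$ and $m_k=\sum_{i\in G_k}Z_i$. By \eqref{eq:key}, $m_k-m_{k-1}$ is the sum over $i\in G_k$ of the martingale differences $Z_i-\E[Z_i\mid\F_{i-1}]$. Hence $\E[m_k]=1$ and
\begin{equation}\label{eq:second}
\E\big[(m_k-m_{k-1})^2\big]\leq\sum_{i\in G_k}\E[Z_i^2]\leq\sum_{i\in G_k}a_i^{-s}\,\E[Z_i^2]\leq\theta_k\,\E[m_k]=\theta_k.
\end{equation}
So $\E\sum_{k\geq1}|m_k-m_{k-1}|\leq\eta$. With probability at least $1-2\eta$, all the $m_k$ are at least $1/2$.

\medskip

\noindent\textsc{Energy.} Let $I_k=\iint\delta(x,y)^{-s}\,\nu_k(\dd x)\,\nu_k(\dd y)$, and $c_s=\int_0^1\!\int_0^1|u-v|^{-s}\,\dd u\,\dd v<\infty$. The pairs in $\br_i\times\br_i$ contribute $c_sa_i^{-s}Z_i^2$ to $I_k$. Let $i<j$ be in $G_k$. If $Z_iZ_j>0$, then $X_i$ and $X_j$ both lie in $\T_{n_{k-1}}$, so $\delta\geq\delta(X_i,X_j)$ on $\br_i\times\br_j$. Using \eqref{eq:key} for $j$ and then for $i$, the expected contribution of $\br_i\times\br_j$ is at most
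\[
\E\big[Z_iZ_j\,\delta(X_i,X_j)^{-s}\big]=w_iw_j\,\E[I_{k-1}].
\]
Summing over all pairs of indices and using \eqref{eq:second}, we obtain
\[
\E[I_k]\leq\E[I_{k-1}]+c_s\theta_k.
\]
As $I_0=c_sa_1^{-s}$, these expectations are bounded. By Fatou's lemma, $\liminf_kI_k<\infty$ almost surely.

\medskip

\noindent\textsc{Support.} For $k\geq1$, let $K_k$ be the closure of the set of $x\in\T$ having an ancestor $\br_i$ with $i\in G_k$ and $Z_i>0$. This compact set carries $\nu_k$. If $i\in G_{k+1}$ and $Z_i>0$, then $X_i\in\br_j$ for some $j\in G_k$ with $Z_j>0$. Hence $K_{k+1}\subset K_k$ by \eqref{eq:proj}. Lemma \ref{lem:energy} with $\eps_k=0$ now shows that $K=\bigcap_kK_k$ has dimension at least $s$ with probability at least $1-2\eta$.

Finally, by \eqref{eq:proj} and continuity, every $x\in K_k$ satisfies $[x]_{i-1}=X_i$ for some $i\in G_k$. If moreover $x\in\T_{n_{k-1}}$, this says that $x=X_i$. So $K\cap\T^*$ is countable, and $\dimH(\T\setminus\T^*)\geq\dimH K$. It remains to let $\eta\to0$.
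\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The infimum in the statement is at most $1$. Since $(A_i)$ is bounded, the series of Proposition \ref{prop:leaves} diverges exactly when $\sum_i a_i^s$ does. Compactness and the formula thus follow from Propositions \ref{prop:det} and \ref{prop:leaves} and from \eqref{eq:leaves}. Under the hypotheses of the last assertion, $\sum_i a_i^s$ converges for $s>1/\alpha$. It diverges for $0<s<1/\alpha$, because then $s<1$ and
\[
\sum_{i=n}^{2n}a_i^s\geq\Big(\max_{n\leq i\leq2n}a_i\Big)^{s-1}\sum_{i=n}^{2n}a_i\geq n^{1-\alpha s+o(1)}\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{remark}
When $a_i=1/i$, Propositions \ref{prop:upper} and \ref{prop:leaves} show that the leaves have dimension $1$. Together with the two theorems, this recovers the observation of \cite{CH} that $\dimH\Leaves(\T)=1/\alpha$ for $a_i=i^{-\alpha}$, whatever $\alpha>0$.
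\end{remark}

\section{Appendix}

Here is the form of Frostman's criterion used above. Its proof is the usual Cauchy--Schwarz argument (see \cite[Theorem 4.27]{MP}), applied to a finite cover.

\begin{lemma}\label{lem:energy}
Let $K_1\supset K_2\supset\cdots$ be compact subsets of a metric space with distance $\delta$. For each $n$, let $\nu_n$ be a finite Borel measure carried by $K_n$, of mass at least $1/2$. Let $s>0$, and let $\eps_n\geq0$ tend to $0$. If
\[
J=\liminf_{n\to\infty}\iint\frac{\nu_n(\dd x)\,\nu_n(\dd y)}{(\delta(x,y)\vee\eps_n)^s}<\infty,
\]
then $K=\bigcap_nK_n$ has Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
Cover $K$ by open sets $U_j$ with $\diam U_j\leq r_j$, where $r_j>0$. By compactness, finitely many of them, say $U_1,\ldots,U_q$, cover $K_n$ for all large $n$. For large $n$ we also have $\eps_n\leq\min_{j\leq q}r_j$. With $B_j=U_j\setminus\bigcup_{i<j}U_i$, it follows that
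\[
\frac14\leq\Big(\sum_{j\leq q}\nu_n(B_j)\Big)^2
\leq\sum_{j\leq q}r_j^s\ \sum_{j\leq q}\frac{\nu_n(B_j)^2}{r_j^s}
\leq\sum_{j\leq q}r_j^s\ \iint\frac{\nu_n(\dd x)\,\nu_n(\dd y)}{(\delta(x,y)\vee\eps_n)^s}.
\]
Hence $J\sum_jr_j^s\geq1/4$. Any set is contained in an open set whose diameter is larger by as little as we wish, so the $s$-dimensional Hausdorff measure of $K$ is positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, \emph{The continuum random tree. I}, Ann. Probab. 19 (1991), 1--28.

\bibitem{ADGO} O. Amini, L. Devroye, S. Griffiths and N. Olver, \emph{Explosion and linear transit times in infinite trees}, Probab. Theory Related Fields 167 (2017), 325--347.

\bibitem{BR} A. Blanc-Renaudie, \emph{Compactness and fractal dimensions of inhomogeneous continuum random trees}, arXiv:2012.13058.

\bibitem{CH} N. Curien and B. Haas, \emph{Random trees constructed by aggregation}, Ann. Inst. Fourier 67 (2017), 1963--2001; arXiv:1411.4255. Numbering refers to the arXiv version.

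\bibitem{Dur} A. Durand, \emph{On randomly placed arcs on the circle}, in Recent Developments in Fractals and Related Fields, Birkhäuser, 2010, 343--351.

\bibitem{FW} A.-H. Fan and J. Wu, \emph{On the covering by small random intervals}, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004), 125--131.

\bibitem{Imr} W. Imrich, \emph{On metric properties of tree-like spaces}, in Contributions to Graph Theory and its Applications (Oberhof, 1977), Tech. Hochschule Ilmenau, 1977, 129--156.

\bibitem{JJKLS} E. Järvenpää, M. Järvenpää, H. Koivusalo, B. Li and V. Suomala, \emph{Hausdorff dimension of affine random covering sets in torus}, arXiv:1207.3615.

\bibitem{MP} P. Mörters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Sen19} D. Sénizergues, \emph{Random gluing of metric spaces}, Ann. Probab. 47 (2019); arXiv:1707.09833.

\bibitem{Sen21} D. Sénizergues, \emph{Geometry of weighted recursive and affine preferential attachment trees}, Electron. J. Probab. 26 (2021), no. 80, 1--56.

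\bibitem{Sen22} D. Sénizergues, \emph{Growing random graphs with a preferential attachment structure}, arXiv:2002.09999.

\end{thebibliography}

\end{document}
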